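\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the non-local Gehring lemma]{A short proof of the non-local Gehring lemma in spaces of homogeneous type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Auscher, Bortz, Egert and Saari that reverse H\"older inequalities with tails improve themselves. We localize by truncating at a height that depends on the distance to the given ball. This removes the iteration over radii, and the proof runs directly in quasi-metric spaces, without maximal operators. The exponent is explicit and depends on fewer parameters than before.
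\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Gehring's lemma \cite{Gehring}, a function $u\ge 0$ that satisfies
\begin{equation}\label{eq:intro}
\left(\fint_B u^q\,dx\right)^{1/q}\lesssim \fint_B u\,dx
\end{equation}
with some $q>1$ on all balls of $\mathbb{R}^n$ satisfies the same inequality with a larger exponent. Motivated by parabolic systems and fractional equations, Auscher, Bortz, Egert and Saari \cite{ABES} showed that higher integrability persists when the right-hand side of \eqref{eq:intro} becomes a tail
\[
\sum_{k=0}^\infty \alpha_k\fint_{N^kB}u\,d\mu .
\]
They also allow two inhomogeneous terms, built from functions $f$ and $h$, and work in an arbitrary space of homogeneous type.

The purpose of this note is to give a simpler proof of their main result, \cite[Theorem~3.2]{ABES}, which is Theorem~\ref{thm:main} below. The original argument has seven steps in metric spaces. It uses a stopping time for three functions, weak and strong type bounds for the maximal operator, and an iteration over a sequence of radii. Quasi-metric spaces are then reached by transporting the hypothesis to an auxiliary metric and the conclusion back. Our argument consists of one stopping time for one function and one integration over the levels. Its only inputs are the Vitali covering lemma and the Lebesgue differentiation theorem, both of which the original proof needs as well.

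The obstacle in local versions of Gehring's lemma is that the balls covering a level set stick out of the ball $B$ under consideration. The term to be absorbed then lives on a larger set than the term that should absorb it. However, after a normalization the stopping balls at height $\lambda$ have radius at most $r_\lambda\sim\lambda^{-1/D}$, where $D$ is the homogeneous dimension. We therefore consider the level set $\{u>\lambda\}$ in the $r_\lambda$-neighborhood of $B$. The covering reaches into the $2Kr_\lambda$-neighborhood, $K$ being the quasi-metric constant, and this is just the neighborhood that belongs to the height $\lambda/(2K)^D$. The loss in the domain has become a constant factor in the height, which does no harm once we integrate in $\lambda$. In practice, all one has to do is to replace the usual truncation $\min\{u,M\}$ by
\begin{equation}\label{eq:idea}
\min\big\{u,\ M,\ c\operatorname{dist}(\,\cdot\,,B)^{-D}\big\}.
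\end{equation}
This is carried out in Section~\ref{sec:core}. The short Section~\ref{sec:metrization} puts the result in the exact form of \cite{ABES}.

Let us place this in the literature. For inequalities without tails, see \cite{Iwaniec} and the short proof \cite{Kinnunen} in $\mathbb{R}^n$, the papers \cite{ZG,Maasalo} in metric spaces, and the dyadic proof \cite{AHT} in quasi-metric spaces. There are two customary ways around the obstacle above. One is to compare two radii and to iterate, as in \cite{ABES,Canto,Maasalo}. The other is to pass from $u$ to $\phi u$, with a weight $\phi$ that vanishes at the boundary, and to transfer the hypothesis to the product; see \cite{Iwaniec} and, recently, \cite{AGI,Prats}. The second method is the closest to ours. The difference is that in \eqref{eq:idea} the power of the distance is a ceiling rather than a factor. Hence the hypothesis is applied to $u$ itself, and no weight has to be moved through averages or tails. We have not found this device in the literature on Gehring's lemma, although shrinking the domain while raising the level is of course familiar from De Giorgi's work \cite{DeGiorgi}. The remaining ingredients are not new. Integrating a level set inequality against a power of $\lambda$ is Gehring's idea, and discarding the part of a function below height $\lambda$ is the classical step in the proof of the maximal theorem. From \cite{ABES} we take the splitting of the tail by monotonicity of $(\alpha_k)$ and the idea of turning the $h$-term into a second $f$-term. No result of \cite{ABES} is used.

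The proof gives somewhat more than the original statement. The exponent does not depend on $N$, on $\alpha_0$ or on the parameters of the $h$-term, and every dilation factor larger than $K$ is allowed in the conclusion. The tails can also be replaced by suprema of averages, see Section~\ref{sec:extensions}.

\section{Quasi-metric spaces}\label{sec:core}

Throughout, $(X,\rho,\mu)$ is a \emph{space of homogeneous type}. This means that $\rho:X\times X\to[0,\infty)$ is symmetric, vanishes exactly on the diagonal and satisfies $\rho(x,y)\le K(\rho(x,z)+\rho(z,y))$ with some $K\ge1$, that the balls $B(x,r)=\{y:\rho(x,y)<r\}$ are Borel sets, and that $\mu$ is a Borel measure with
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for some $C_d>1$. Functions are Borel measurable up to null sets. A ball comes with a center and a radius, and $tB(x,r):=B(x,tr)$. We fix any $D>0$ and $C_D$ such that
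\begin{equation}\label{eq:dim}
\mu(B(x,R))\le C_D\,(R/r)^D\mu(B(x,r)),\qquad x\in X,\ R\ge r>0.
\end{equation}
One possible choice is $(D,C_D)=(\log_2C_d,C_d)$. As in \cite{ABES}, the constant in \eqref{eq:dim} is regarded as part of the doubling condition, and we call $C_d$ and $C_D$ the \emph{doubling constants}.

We use two classical facts. See \cite[Theorems~1.2 and~1.8]{Heinonen} for metric spaces, and \cite[Chapter~III]{CW} and \cite[Theorem~3.14]{AM} for the general case.
\begin{enumerate}
\item[(V)] There is $\kappa=\kappa(K)\ge2$ with the following property. If $F\subset X$ is bounded and $B_x=B(x,r_x)$, $x\in F$, are balls with bounded radii, then there is a countable disjoint subfamily $(B_{x_i})$ such that the balls $\kappa B_{x_i}$ cover $F$.
\item[(L)] If $w\in L^1_{loc}(X)$, then $\fint_{B(x,r)}w\,d\mu\to w(x)$ as $r\to0$ for almost every $x$.
\end{enumerate}

The dilation in our conclusion can be any $\sigma>1$ for which there is $\eta\in(0,1]$ such that, for all $x,y,z\in X$ and $t>0$,
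\begin{equation}\label{eq:sigma}
\rho(x,z)<t\ \text{ and }\ \rho(z,y)<2K\eta t\quad\Longrightarrow\quad\rho(x,y)<\sigma t.
\end{equation}
Every $\sigma>K$ qualifies, since it suffices that $K(1+2K\eta)\le\sigma$.

\begin{theorem}\label{thm:core}
Let $q>1$, $0<s<q$, $\beta\ge D(1/s-1/q)$ and $N>1$. Let $\alpha_0\ge\alpha_1\ge\dots\ge0$ satisfy $0<\alpha:=\sum_k\alpha_k<\infty$, and for $w\ge0$ write
\[
a_w(B):=\sum_{k=0}^\infty\alpha_k\fint_{N^kB}w\,d\mu .
\]
Let $A\ge0$ and let $u,f,h\ge0$ be functions with $u^q,f^q,h^s\in L^1_{loc}(X)$ that satisfy
\begin{equation}\label{eq:hyp}
\left(\fint_Bu^q\,d\mu\right)^{1/q}\le Aa_u(B)+a_{f^q}(B)^{1/q}+R^\beta a_{h^s}(B)^{1/s}
\end{equation}
on all balls $B=B(x,R)$. Then there is $p>q$, depending only on $A\alpha$, $q$, $K$ and $C_d$, such that for all $\sigma,\eta$ as in \eqref{eq:sigma} and all balls $B=B(x,R)$,
\begin{equation}\label{eq:concl}
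\begin{split}
\left(\fint_Bu^p\,d\mu\right)^{1/p}&\lesssim a_u(\sigma B)+a_{f^q}(\sigma B)^{1/q}+R^\beta a_{h^s}(\sigma B)^{1/s}\\
&\qquad+\left(\fint_{\sigma B}f^p\,d\mu\right)^{1/p}+R^\beta\left(\fint_{\sigma B}h^{ps/q}\,d\mu\right)^{q/(sp)}.
\end{split}
\end{equation}
The implicit constant depends only on $\alpha_0,\alpha,A,q,s,\beta,N,\sigma,\eta,K$ and the doubling constants.
\end{theorem}

\begin{remark}
In a metric space one can take $\sigma=N$, and this is \cite[Theorem~2.2]{ABES}. The proof shows that every $p$ with
\[
0<p-q\le\frac{q-1}{C^q(1+A\alpha)^q}
\]
is admissible, where $C$ depends only on $K$ and $C_d$. Finite sequences $(\alpha_k)$ are allowed, so the Gehring lemma for weak reverse H\"older inequalities is a special case.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Fix $B=B(x_0,R)$ and put $\Omega:=\sigma B$.

\subsection*{Step 1. Normalization}
We may assume $D\le\log_2C_d$, since lowering $D$ preserves the condition on $\beta$. Passing to $\rho/R$ and $R^\beta h$, we may assume $R=1$. Passing to $\alpha_k/\alpha$, $A\alpha$, $\alpha^{1/q}f$ and $\alpha^{1/s}h$, we may assume $\alpha=1$. Let
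\[
T:=a_u(\Omega)+a_{f^q}(\Omega)^{1/q}+a_{h^s}(\Omega)^{1/s}.
\]
The claim is trivial if $T$ is $0$ or $\infty$. Otherwise we multiply $u,f,h$ by a common factor so that $T=\tau$, where $\tau\in(0,1)$ will be chosen in Step~2 in terms of the parameters in the statement. It now suffices to prove
\begin{equation}\label{eq:goal}
\int_Bu^p\,d\mu\lesssim\int_\Omega u^q\,d\mu+\int_\Omega g^p\,d\mu,\qquad g:=(f^q+h^s)^{1/q}.
\end{equation}
Indeed, divide by $\mu(B)\sim\mu(\Omega)$ and take $p$-th roots. We have $\fint_\Omega u^q\,d\mu\lesssim1$ by \eqref{eq:hyp}, and $g^p\lesssim f^p+h^{ps/q}$. Moreover, $H^{1/p}\le1+H^{q/(sp)}$ for $H=\fint_\Omega h^{ps/q}\,d\mu$. Since $1=T/\tau$, this gives \eqref{eq:concl}.

\subsection*{Step 2. Small balls near $B$}
Let $\Delta(x):=\inf_{z\in S}\rho(x,z)$, where $S\subset B$ is a countable set chosen so that $\Delta=0$ on $B$. (Apply (V) to the balls $B(x,1/j)$, $x\in B$, for each integer $j\ge1$ and collect the centers.) As $S$ is countable, $\Delta$ is a Borel function.

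Call a ball $B'=B(x,r)$ \emph{small} if $\Delta(x)<\eta$ and $r\le\eta$. For such a ball,
\begin{equation}\label{eq:incl}
tB'\subset t\Omega\subset B(x,2K\sigma t),\qquad t\ge1.
\end{equation}
To see this, pick $z\in S$ with $\rho(z,x)<\eta$. Then $\rho(x_0,z)<t$ and $\rho(z,y)<2K\eta t$ for $y\in tB'$, so \eqref{eq:sigma} gives the first inclusion. In particular $x\in\Omega$, which gives the second.

Taking $t=N^k$ and using \eqref{eq:dim}, we get $a_w(B')\le C_D(2K\sigma/r)^Da_w(\Omega)$ for every $w\ge0$. Put $\theta:=\eta/(\kappa N)$. Since $a_{u+g^q}(\Omega)\le\tau+\tau^q+\tau^s$, we can fix $\tau$ so that all small balls satisfy
\begin{equation}\label{eq:growth}
a_{u+g^q}(B')\le\alpha_0\,(\theta/r)^D .
\end{equation}
In particular $a_{h^s}(B')\le r^{-D}$. As $r\le1$, the condition on $\beta$ yields $r^\beta a_{h^s}(B')^{1/s-1/q}\le1$. Hence on small balls \eqref{eq:hyp} implies
\begin{equation}\label{eq:hyp2}
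\left(\fint_{B'}u^q\,d\mu\right)^{1/q}\le Aa_u(B')+2a_{g^q}(B')^{1/q}.
\end{equation}

\subsection*{Step 3. Estimate on a level set}
Fix $\lambda>1$ and set
\[
r_\lambda:=\theta\lambda^{-1/D},\qquad W:=\frac{u}{\lambda}\,\one_{\{u>\lambda\}}+\frac{g^q}{\lambda^q}\,\one_{\{g>\lambda\}}.
\]
Since $W\le(u+g^q)/\lambda$, it follows from \eqref{eq:growth} that every small ball $B'$ of radius at least $r_\lambda$ satisfies
\begin{equation}\label{eq:top}
a_W(B')\le\alpha_0,\qquad\text{and hence}\qquad\fint_{B'}W\,d\mu\le1.
\end{equation}

Let $x$ be a point of $\{u>\lambda,\ \Delta<r_\lambda\}$ at which (L) holds for $W$. Consider the radii $r\le\eta$ with $\fint_{B(x,r)}W\,d\mu>1$. They exist because $W(x)>1$, and they are smaller than $r_\lambda$ by \eqref{eq:top}. Let $r_x$ be one of them that exceeds half of their supremum, and put $B_x:=B(x,r_x)$. Then
\begin{equation}\label{eq:stop}
\mu(B_x)\le\int_{B_x}W\,d\mu,\qquad\fint_{B(x,r)}W\,d\mu\le1\quad\text{for }2r_x\le r\le\eta.
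\end{equation}
The ball $\kappa B_x$ is small, since $\kappa r_x<\kappa\theta<\eta$. Let $n\ge0$ be the largest integer for which $N^n\kappa B_x$ is small. The radius of that ball exceeds $\eta/N>r_\lambda$. Using $\alpha_{k+n}\le\alpha_k$, and then \eqref{eq:stop} and \eqref{eq:top}, we find
\begin{equation}\label{eq:tail}
a_W(\kappa B_x)\le\sum_{k<n}\alpha_k\fint_{N^k\kappa B_x}W\,d\mu+a_W(N^n\kappa B_x)\le2.
\end{equation}
As $u\le\lambda(1+W)$ and $g^q\le\lambda^q(1+W)$, the right-hand side of \eqref{eq:hyp2} for $B'=\kappa B_x$ is at most $(3A+6)\lambda$. By doubling and \eqref{eq:stop},
\[
\int_{\kappa B_x}u^q\,d\mu\le C_0\lambda^q\int_{B_x}W\,d\mu,\qquad C_0:=(3A+6)^q\,C_d\,\kappa^{\log_2C_d}.
\]
Each $B_x$ lies in $\Omega$ by \eqref{eq:incl}, and in $\{\Delta<2Kr_\lambda\}$ by the quasi-triangle inequality. Summing over the disjoint subfamily given by (V), we obtain
\begin{equation}\label{eq:level}
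\int_{\{u>\lambda,\ \Delta<r_\lambda\}}u^q\,d\mu\le C_0\lambda^q\int_{\Omega\cap\{\Delta<2Kr_\lambda\}}W\,d\mu .
\end{equation}

\subsection*{Step 4. Conclusion}
For $M>1$ define, with $\theta/0=\infty$,
\[
v:=\min\big\{u,\ M,\ (\theta/\Delta)^D\big\},
\]
and let $L:=(2K)^{\log_2C_d}\ge(2K)^D$. If $1<\lambda<M$, then
\[
\{u>\lambda,\ \Delta<r_\lambda\}=\{v>\lambda\},\qquad\{u>\lambda,\ \Delta<2Kr_\lambda\}\subset\{Lv>\lambda\}.
\]
Thus \eqref{eq:level} gives
\[
\int_{\{v>\lambda\}}u^q\,d\mu\le C_0\lambda^{q-1}\int_{\Omega\cap\{Lv>\lambda\}}u\,d\mu+C_0\int_{\Omega\cap\{g>\lambda\}}g^q\,d\mu .
\]
This also holds for $\lambda\ge M$, when the left-hand side vanishes. Let $0<\eps\le1$ and $p:=q+\eps$. Multiply by $\eps\lambda^{\eps-1}$ and integrate over $\lambda>1$. By Fubini's theorem,
\[
\int_\Omega u^q(v^\eps-1)\,d\mu\le\frac{\eps\,C_0L^{p-1}}{p-1}\int_\Omega u\,v^{p-1}\,d\mu+C_0\int_\Omega g^p\,d\mu .
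\]
Fix $\eps\le(q-1)/(2C_0L^q)$, so that the fraction is at most $1/2$. We have $uv^{p-1}\le u^qv^\eps$ because $v\le u$, and $u^qv^\eps$ is integrable on $\Omega$ because $v\le M$. So the first term on the right can be absorbed:
\[
\int_\Omega u^qv^\eps\,d\mu\le2\int_\Omega u^q\,d\mu+2C_0\int_\Omega g^p\,d\mu .
\]
On $B$ we have $v=\min\{u,M\}$, and \eqref{eq:goal} follows on letting $M\to\infty$.
\end{proof}

\section{Metrization}\label{sec:metrization}

The dilations in the main theorem of \cite{ABES} are expressed through the constants of the following result of Paluszy\'nski and Stempak \cite{PS}. We need it only to state that theorem and to compare its dilations with ours.

\begin{proposition}\label{prop:PS}
Define $\delta\in(0,1]$ by $(2K)^\delta=2$. There are a metric $d$ on $X$ and a constant $E=E(K)\ge1$ such that $E^{-1}\rho\le d^{1/\delta}\le E\rho$.
\end{proposition}

Let $j_0$ and $j_1$ be the least integers such that $N^{j_0}\ge E^2$ and $N^{j_1}\ge E^{2/\delta}$, and put
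\[
\tilde a_w(B):=\sum_{k=0}^\infty\alpha_{\max(0,\,k-j_0-j_1)}\fint_{N^kB}w\,d\mu .
\]

\begin{theorem}[{\cite[Theorem~3.2]{ABES}}]\label{thm:main}
Under the assumptions of Theorem~\ref{thm:core}, and with the same $p>q$, every ball $B=B(x,R)$ satisfies
\[
\begin{split}
\left(\fint_Bu^p\,d\mu\right)^{1/p}&\lesssim\tilde a_u(NB)+\tilde a_{f^q}(NB)^{1/q}+R^\beta\tilde a_{h^s}(NB)^{1/s}\\
&\quad+\left(\fint_{NE^{2/\delta}B}f^p\,d\mu\right)^{1/p}+R^\beta\left(\fint_{NE^{2/\delta}B}h^{ps/q}\,d\mu\right)^{q/(sp)}.
\end{split}
\]
The implicit constant depends only on $\alpha_0,\alpha,A,q,s,\beta,K,N$ and the doubling constants.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:PS}, $\rho(x,y)\le E^2(\rho(x,z)^\delta+\rho(z,y)^\delta)^{1/\delta}$. Hence \eqref{eq:sigma} holds for $\sigma:=NE^2$ as soon as $1+(2K\eta)^\delta\le N^\delta$, and we have \eqref{eq:concl} with this $\sigma$. Since $\sigma\le NE^{2/\delta}\le N^{j_0+j_1+1}$, doubling gives, for every $w\ge0$,
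\[
\fint_{\sigma B}w\,d\mu\lesssim\fint_{NE^{2/\delta}B}w\,d\mu,
\qquad
a_w(\sigma B)\lesssim\sum_{k=0}^\infty\alpha_k\fint_{N^{k+j_0+j_1+1}B}w\,d\mu\le\tilde a_w(NB).
\]
Inserting these bounds in \eqref{eq:concl} finishes the proof.
\end{proof}

\section{An extension}\label{sec:extensions}

Suprema over large balls are treated in \cite[Section~7.2]{ABES} by a second version of the stopping time argument. On the whole space, our proof covers them after a change in one line. For $w\ge0$ let
\[
m_w(B):=\sup_{t\ge1}\fint_{tB}w\,d\mu .
\]

\begin{corollary}
Theorem~\ref{thm:core} remains true, with $\alpha=\alpha_0=1$ and $N=2$ in the dependence of the constants, if $a$ is replaced by $m$ in \eqref{eq:hyp} and \eqref{eq:concl}.
\end{corollary}

\begin{proof}
The functional $w\mapsto m_w(B)$ is monotone and sublinear, equals $1$ at $w=1$, and dominates $\fint_Bw\,d\mu$. Estimate \eqref{eq:growth} follows as before, because \eqref{eq:incl} holds for all $t\ge1$. The only other use of the definition of $a$ is in \eqref{eq:tail}. There, \eqref{eq:stop} and \eqref{eq:top} now give
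\[
m_W(\kappa B_x)\le\max\{1,\,m_W(B(x,\eta))\}=1.\qedhere
\]
\end{proof}

\end{document}
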